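# Attracting invariant manifolds without a bundle: a homological criterion for maps and a complete pointwise criterion for ODEs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Capiński, Fleurantin and Mireles James [CFM, Theorem 3.6] consider a $C^1$ diffeomorphism of the plane that maps an annulus into its interior, contracts area there uniformly, and preserves cones transverse to the rays from a point. If some star-shaped polygon is tangent to the cones, its iterates converge to an invariant Lipschitz circle. The rays may be replaced by the fibres of a vector bundle. Rate conditions make the circle $C^k$, and a Poincaré section turns it into an invariant torus of an ODE in $\mathbb R^3$. The authors ask for a method that handles strong twist and non-uniform contraction, and for sharper regularity bounds.

**Best previous results.**

- The invariant manifold theorems of [F, HPS, BLZ, BB, CZ] hold in all dimensions. They work in a vector bundle or tubular neighbourhood, in which the manifold is found as a graph. Without cone or rate conditions, [CK] obtains an invariant set in such a bundle.
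- Sharp thresholds for invariant graphs of dissipative twist maps are proved in [HLW, KMW].
- The criteria of [BC, H] need no bundle. They assume that a given set meets each strong invariant leaf at most once.
- For ODEs, pointwise inequalities in product coordinates give invariant graphs [Y]. Contraction metrics characterize exponentially stable periodic orbits [G]. Indefinite matrix inequalities give dominated splittings [FS].

**What is new.**

1. Theorem 1 extends the existence theorem of [CFM] to every dimension and codimension. The rays or bundle are replaced by the invariance of one homology class. For hypersurfaces, uniform volume contraction is weakened to the condition that the attractor has zero volume. Both changes strengthen [CFM] already in the plane. We also obtain uniqueness.
2. Theorem 2 gives $C^1$ manifolds from strictly invariant cones, even if volume is contracted only on average. Its hypotheses hold near every orientable normally attracting manifold.
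3. Theorem 3 treats ODEs through pointwise inequalities, with an explicit error bound. It needs no integration, section, tubular neighbourhood or trapping region. It certifies every orientable normally attracting manifold to its full order of normal hyperbolicity, whatever the twist or non-uniformity.

Section 7 shows that the last assertion of [CFM, Theorem 3.6], that the circle attracts the whole annulus, is false as stated.

In codimension at least two our manifolds are in general obtained as immersions, and we give conditions for embeddedness. We carry out no new computer-assisted computations.

**Credit for ideas.** Lemma 5 generalizes the area-between-curves estimate of [CFM]. Contracting a spanning chain is the idea behind higher-dimensional Bendixson criteria [LM] and constructions of invariant currents [R]. Proposition 6 is in the spirit of the compactness theorems of Langer and Breuning [Br]. Indefinite Lyapunov forms were used by Lewowicz [L].

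## 2. Statements

Throughout, $1\le d<m$, and $N$ is a closed, connected, oriented smooth $d$-manifold. We write $d_H$ for Hausdorff distance. The letters $C,c$ denote positive constants.

A *plane field* on a compact set $K\subset\mathbb R^m$ is a $C^1$ field $E$ of oriented $d$-planes defined near $K$. Let $\pi_x$ be the orthogonal projection onto $E(x)$. Neither $E$ nor $E^\perp$ need be integrable. A locally bi-Lipschitz map $\phi:N\to K$ is *$L$-horizontal* if every $p\in N$ has a neighbourhood on which
$$|\phi(q)-\phi(q')|\le L\,|\pi_{\phi(p)}(\phi(q)-\phi(q'))|.$$

### Maps

Let $U\subset\mathbb R^m$ be bounded and open. Let $f$ be a $C^1$ diffeomorphism from a neighbourhood of $\overline U$ onto its image, with $f(\overline U)\subset U$. Let $\iota:N\to U$ be a bi-Lipschitz embedding. We use the following hypotheses.

- **(H)** $f_*[\iota]=\sigma[\iota]$ in $H_d(U;\mathbb R)$, where $\sigma=\pm1$.
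- **(T)** For some plane field on $\overline U$ and some $L$, the map $f^n\iota$ is $L$-horizontal for all $n$ in an infinite set $J$.
- **(D1)** $\|\Lambda^{d+1}Df^n\|\le C\lambda^n$ on $U$, with $\lambda<1$. In this case put $\varepsilon_n=\lambda^n$.
- **(D2)** $m=d+1$, and $\varepsilon_n:=\operatorname{Leb}(f^nU)\to0$.

**Theorem 1.** *Assume (H), (T), and either (D1) or (D2).*

*(a) There is a $2L$-horizontal map $\psi:N\to U$ whose image $\Gamma$ satisfies $f(\Gamma)=\Gamma$ and*
$$d_H(f^n\iota(N),\Gamma)\le C\varepsilon_n^{1/(d+1)}\qquad(n\in J).$$

*(b) $\Gamma$ depends only on the class $\pm[\iota]$. Any invariant closed connected Lipschitz submanifold representing this class equals $\Gamma$.*

*(c) $\Gamma$ is an embedded Lipschitz copy of $N$ in each of the following cases:*

1. *$m=d+1$;*
2. *$d=1$ and $\dim H_1(U;\mathbb R)=1$;*
3. *$E^\perp=\ker DP$ for a $C^1$ submersion $P:U\to N$ with $\deg(P\iota)=\pm1$. In this case $\Gamma$ meets each fibre of $P$ exactly once.*

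A *cone field* on $K$ is a continuous field $Q$, defined near $K$, of nondegenerate symmetric matrices with exactly $d$ positive eigenvalues, whose positive eigenspaces form an orientable bundle. Write $Q_x(v)=v^\top Q(x)v$ and $\mathcal C_x=\{v:Q_x(v)\ge0\}$. The field is *strictly invariant* under a map $F$ if $Q_{F(x)}(DFv)>0$ for every nonzero $v\in\mathcal C_x$. A $C^1$ immersion is *spacelike* if $Q$ is positive definite on its tangent planes.

Let $\Gamma=\psi(N)$ be invariant, where $\psi$ is a $C^1$ immersion. Suppose that $\Gamma$ carries a continuous invariant splitting $E^c\oplus E^s$ with $D\psi(T_pN)=E^c_{\psi(p)}$. Let $\mathfrak m$ denote the least singular value, and consider
$$\|Df^n|E^s_x\|\le Ce^{-cn}\,\mathfrak m(Df^n|E^c_x)^j\qquad(x\in\Gamma,\ n\ge0).$$
We call $\Gamma$ *dominated* if this holds for $j=1$. We call it *$r$-normally attracting*, where $r\ge1$, if this holds for $j=0$ and $j=r$. We omit $r$ when $r=1$. The definitions for flows are the same.

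**Theorem 2.** *Suppose that a cone field on $\overline U$ is strictly invariant under some iterate $f^\ell$, and that $\iota$ is a spacelike $C^1$ embedding satisfying (H).*

*(a) Under (D1) or (D2), Theorem 1 applies and $f^n\iota(N)\to\Gamma$. Moreover, $\psi$ can be taken to be a $C^1$ immersion, and $\Gamma$ is dominated and asymptotically stable.*

*(b) Assume instead only*
$$\sum_n v_n<\infty,\qquad v_n:=\int_U\|\Lambda^{d+1}Df^n(x)\|\,dx.\tag{D3}$$
*Then there is a dominated invariant $C^1$-immersed copy $\Gamma$ of $N$ such that $f^n(\iota(N)+a)\to\Gamma$ for almost every small $a\in\mathbb R^m$.*

*(c) In both cases $\Gamma$ is normally attracting if the $(d+1)$-st largest singular value $s_{d+1}(Df^n)$ tends to $0$ uniformly on $U$. This condition follows from (D1).*

*(d) Conversely, let $\Gamma$ be a closed connected orientable invariant $C^1$ submanifold. If it is normally attracting, the hypotheses of (b) and (c) hold on a neighbourhood of it. If it is a dominated, asymptotically stable hypersurface, those of (a) hold with (D2).*

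### Flows

Let $X$ be a $C^1$ vector field near a compact set $K\subset\mathbb R^m$, with flow $\Phi_t$. Let $Q$ be a $C^1$ cone field on $K$, scaled so that its negative eigenvalues are at most $-1$ on $K$. Put
$$\mathcal LQ=(X\cdot\nabla)Q+DX^\top Q+Q\,DX.$$
For a spacelike $C^1$ submanifold $N\subset K$, define the *defect* $\nu\ge0$ by
$$\nu^2=\max_{x\in N}\ \max_{w\in T_xN}\bigl(-Q_x(X(x)-w)\bigr).$$

**Theorem 3.** *Let $r\ge1$, and let $\rho:K\to[\rho_0,\infty)$ be continuous, with $\rho_0>0$. Suppose that*
$$\mathcal LQ+2\rho Q>0\quad\text{and}\quad\mathcal LQ+2r\rho Q>0\quad\text{on }K.\tag{F}$$
*Let $N$ be a spacelike $C^1$ submanifold. Suppose that $K$ contains either the closed $\nu/\rho_0$-neighbourhood of $N$ or the forward orbit of $N$.*

*(a) There is an invariant, $r$-normally attracting, $C^1$-immersed copy $\Gamma$ of $N$ with*
$$d_H(\Phi_tN,\Gamma)\le\frac{\nu}{\rho_0}e^{-\rho_0t}\qquad(t\ge0).$$
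*It attracts a neighbourhood. It is $C^k$ if $X$ is $C^k$ and $k\le r$. It is embedded if $m=d+1$.*

*(b) Conversely, let $\Gamma$ be a closed connected orientable $r$-normally attracting submanifold for $X$. There are polynomial $Q,\rho$ and a compact neighbourhood $K$ of $\Gamma$ such that the hypotheses hold for every $N$ sufficiently $C^1$-close to $\Gamma$.*

### Two standard results

**(S1) Cone criterion** [N, CP]. Let a cone field be strictly invariant on a compact invariant set of a $C^1$ diffeomorphism $F$. Then the set has a unique dominated splitting $E^c\oplus E^s$ with $\dim E^c=d$. This splitting is continuous, $Q$ is positive definite on $E^c$ and negative definite on $E^s$, and
$$E^c_x=\bigcap_{k\ge0}DF^k\,\mathcal C_{F^{-k}x}.$$
By uniqueness, the splitting is invariant under every diffeomorphism that commutes with $F$ and preserves the set.

**(S2)** [HPS, Theorem 4.1]. A compact $r$-normally attracting $C^1$ submanifold is asymptotically stable, and $E^s$ extends to a continuous invariant bundle near it. The submanifold is $C^k$ if the system is $C^k$ and $k\le r$.

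## 3. Limits of horizontal maps

Fix $K$, $E$ and $L\ge1$. Constants in this section depend only on these data. Let
$$\eta_x(v_1,\dots,v_d)=\det\nolimits_{E(x)}(\pi_xv_1,\dots,\pi_xv_d),$$
cut off away from $K$ to give a compactly supported $C^1$ form. For a horizontal map $\phi$, let $d_\phi$ and $\mathrm{vol}_\phi$ be the induced length metric and volume on $N$.

**Lemma 4.** *There is $R>0$ such that every $L$-horizontal $\phi$ and every $y\in K$ have the following properties.*

*(a) Suppose $|\phi(p)-y|\le R$. On the open ball $D\subset E(y)$ of radius $R$ about $\pi_y\phi(p)$ there is a $2L$-Lipschitz map $\gamma:D\to(N,d_\phi)$ that sends the centre to $p$ and satisfies $\pi_y\phi\gamma=\mathrm{id}$. Its image contains the open $d_\phi$-ball $B_\phi(p,R)$. In particular, for $q,q'\in B_\phi(p,R)$,*
$$|\pi_y(\phi q-\phi q')|\le|\phi q-\phi q'|\le d_\phi(q,q')\le2L\,|\pi_y(\phi q-\phi q')|,\tag{1}$$
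*and $\mathrm{vol}_\phi B_\phi(p,\delta)\ge c\delta^d$ for $\delta\le R$.*

*(b) Almost everywhere, $\phi^*\eta$ has one sign and $|\phi^*\eta|\ge L^{-d}\mathrm{vol}_\phi$. On $\phi^{-1}B(y,R)$, the map $\pi_y\phi$ is a local homeomorphism of constant local degree.*

*Proof.* Choose $R$ so that $\|\pi_x-\pi_y\|\le1/(2L)$ and $\|\eta_x-\eta_y\|<L^{-d}$ whenever $x,y\in K$ and $|x-y|\le(2L+2)R$. Locally on $W=\phi^{-1}B(y,(2L+2)R)$ we then have
$$|\phi q-\phi q'|\le2L|\pi_y(\phi q-\phi q')|.$$
By invariance of domain, $\pi_y\phi$ is a local homeomorphism on $W$.

Lifting a path through $\pi_y\phi$ multiplies its length by at most $2L$. A lift from $p$ of a path shorter than $R$ therefore stays in the compact set $\phi^{-1}\overline B(y,(2L+1)R)\subset W$, and can be continued to the end. Lifting the radii of $D$ defines a continuous right inverse $\gamma$. It is locally $2L$-Lipschitz, hence $2L$-Lipschitz on the convex set $D$.

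A path from $p$ of $d_\phi$-length less than $R$ projects into $D$. By uniqueness of lifts, it lies in $\gamma(D)$. This gives (1). The volume bound holds because $B_\phi(p,\delta)$ projects onto a set containing a ball of radius $\delta/(2L)$.

At a point $q$ of differentiability, the unit tangent $d$-vector $\xi$ satisfies $|\eta_{\phi q}(\xi)|\ge L^{-d}$. If $q\in W$, then $\eta_{\phi q}(\xi)$ has the same sign as $\eta_y(\xi)$. That sign is the local degree of $\pi_y\phi$, which is locally constant. Since $N$ is connected, (b) follows. ∎

For a Lipschitz map $\phi$, put $T_\phi(\omega)=\int_N\phi^*\omega$. For a current $T$ acting on compactly supported $C^1$ forms of degree $d$, put
$$\mathcal F(T)=\sup\{|T(\omega)|:\|d\omega\|_\infty\le1\}.$$
By Stokes' theorem, $\mathcal F(\partial S)\le\mathbf M(S)$ for every real Lipschitz $(d+1)$-chain $S$. Here $\mathbf M$ is volume counted with multiplicity.

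If $m=d+1$, then $T_\phi(\omega)=\int w_\phi\,d\omega$, where $w_\phi$ is the winding number. For an embedding, the Jordan–Brouwer theorem shows that $w_\phi$ takes exactly two values, namely $0$ and one of $\pm1$. Cycles homologous in an open set $V$ have equal winding numbers outside $V$. So, for embedded oriented hypersurfaces homologous in $V$,
$$\mathcal F(T_\phi-T_{\phi'})\le2\operatorname{Leb}(V).\tag{2}$$

**Lemma 5.** *Let $\phi$ be $L$-horizontal, $x\in\phi(N)$ and $\delta\le R$. If $B(x,\delta)$ misses the support of $T$, then $\mathcal F(T_\phi\pm T)\ge c\delta^{d+1}$.*

*Proof.* Take a smooth $\chi$ with values in $[0,1]$, supported in $B(x,\delta)$, equal to $1$ on $B(x,\delta/2)$, and with $|d\chi|\le C/\delta$. Then $T(\chi\eta)=0$ and $\|d(\chi\eta)\|_\infty\le C/\delta$. By Lemma 4, all sheets of $\phi$ contribute with the same sign, so $|T_\phi(\chi\eta)|\ge c\delta^d$. ∎

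**Proposition 6.** *Let $\phi_n:N\to K$ be $L$-horizontal, let $T_n=\pm T_{\phi_n}$, and suppose $\mathcal F(T_n-T)\to0$. Put $\Gamma=\operatorname{supp}T$.*

*(a) The volumes of the $\phi_n$ are bounded, and $d_H(\phi_nN,\Gamma)\le C\mathcal F(T_n-T)^{1/(d+1)}$.*

*(b) Along a subsequence there are homeomorphisms $h_n$ of $N$ such that $\phi_nh_n$ converges uniformly to a $2L$-horizontal map $\psi$, with $\psi(N)=\Gamma$.*

*(c) If $m=d+1$ and the $\phi_n$ are injective, then $\psi$ is injective.*

*(d) Suppose that $\phi_n=F^n\phi_0$, where $F$ is a $C^1$ diffeomorphism with $F\Gamma=\Gamma$. Suppose that the $\phi_n$ are spacelike $C^1$ immersions for a cone field on $K$ that is strictly $F$-invariant on $\Gamma$. Then $\psi$ is a $C^1$ immersion tangent to the bundle $E^c$ of (S1).*

*Proof.* **(a)** By Lemma 4, $\mathrm{vol}_{\phi_n}(N)\le L^d|T_n(\eta)|$, and the right side converges. Since $K$ is bounded, Lemma 5 gives
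$$d_H(\phi_nN,\phi_kN)\le C\mathcal F(T_n-T_k)^{1/(d+1)}.$$
So the images have a Hausdorff limit. It contains $\operatorname{supp}T$, and by Lemma 5 it is contained in $\operatorname{supp}T$. Now let $k\to\infty$.

**(b)** Write $d_n=d_{\phi_n}$. Let $C_0$ be a Lipschitz constant of $x\mapsto\pi_x$ on $K$. Fix $\delta>0$ with
$$11L\delta\le R/4,\qquad22C_0L^2\delta\le1/2.$$
Choose a maximal $\delta$-separated set $\{p_i^n\}$ in $(N,d_n)$. By (a) and Lemma 4, these sets have bounded cardinality. Since $N$ is connected, the diameters of $(N,d_n)$ are bounded too.

Pass to a subsequence along which the cardinality is constant and each of $d_n(p_i^n,p_j^n)$ and $\phi_n(p_i^n)$ varies by less than $\delta$. Let $k$ be its first index.

For $p\in N$, choose $i$ with $d_k(p,p_i^k)\le\delta$, and put $x=\phi_k(p)$. Then $|\phi_n(p_i^n)-x|\le2\delta$. Apply Lemma 4(a) to $\phi_n$ at $p_i^n$ with $y=x$, and define $h_n(p)=\gamma(\pi_xx)$. Thus $d_n(h_np,p_i^n)\le4L\delta$. With $\psi_n=\phi_nh_n$, we obtain
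$$\pi_{\phi_kp}(\psi_np-\phi_kp)=0,\tag{3}$$
$$|\psi_np-\phi_kp|\le11L\delta,\qquad|d_n(h_np,h_np')-d_k(p,p')|\le11L\delta.\tag{4}$$

We claim that $h_n:(N,d_k)\to(N,d_n)$ is $4L$-bi-Lipschitz. For pairs with $d_k(p,p')\ge R/2$, this follows from (4). For the other pairs, write $x,x'$ for the images under $\phi_k$, and $z,z'$ for the images under $\psi_n$. By (3),
$$\pi_x(z'-z)=\pi_x(x'-x)+(\pi_x-\pi_{x'})(z'-x').$$
By (4) and (1), the last term has norm at most
$$11C_0L\delta\,|x-x'|\le\tfrac12|\pi_x(x'-x)|.$$
Applying (1) to both $\phi_k$ and $\phi_n$, with $y=x$, proves the claim.

So $h_n$ is continuous and injective. It is onto by invariance of domain. The maps $\psi_n$ are uniformly Lipschitz, so a subsequence converges uniformly to a map $\psi$ with image $\Gamma$.

For $q,q'\in B_{\phi_k}(p,R/(4L))$, apply (1) to $\phi_n$ at $h_np$, with $y=\psi p$, and pass to the limit. We get
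$$\max\{|\psi q-\psi q'|,\ d_k(q,q')/(4L)\}\le2L|\pi_y(\psi q-\psi q')|.$$
Hence $\psi$ is locally bi-Lipschitz and $2L$-horizontal.

**(c)** Let $y\in K$, and consider a segment in $B(y,R)$ normal to $E(y)$. By Lemma 4(b), its intersections with $\phi_nN$ are isolated, and the winding number jumps by the same amount, $+1$ or $-1$, at each of them. The winding number takes only two values, so there is at most one intersection.

Suppose $\psi p=\psi p'=y$. For large $n$, the graph through $h_np$ given by Lemma 4(a) meets the line $\psi_np'+E(y)^\perp$ at a point near $y$. That point must be $\psi_np'$. Since $\phi_n$ is injective,
$$d_n(h_np,h_np')\le2L|\psi_np-\psi_np'|\to0.$$
The bi-Lipschitz bound gives $p=p'$.

**(d)** Suppose that, along a subsequence, $\phi_n(q_n)\to x$ and the tangent planes at $q_n$ converge to $\Pi$. Since $\mathcal C$ is closed, $DF^{-j}\Pi\subset\mathcal C_{F^{-j}x}$ for every $j$. Thus $\Pi=E^c_x$ by (S1). So the tangent plane of $\phi_n$ at $h_np$ converges to $E^c_{\psi p}$, uniformly in $p$.

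By (1), the restriction of $\pi_{\phi_kp}$ to this tangent plane has an inverse of norm at most $2L$. The implicit function theorem applied to (3) shows that $h_n$ is $C^1$. Differentiating (3) in a direction $v$ gives
$$\pi_{\phi_k}D\psi_nv=\pi_{\phi_k}D\phi_kv-\bigl(D(\pi_{\phi_k})v\bigr)(\psi_n-\phi_k).$$
The right side converges uniformly, and so do the inverses just mentioned. Hence $D\psi_n$ converges uniformly. The limit $\psi$ is $C^1$, locally bi-Lipschitz, and tangent to $E^c$. ∎

## 4. Proof of Theorem 1

**(a)** Put $T_n=\sigma^nT_{f^n\iota}$. By (H), there is a real Lipschitz chain $S$ in $U$ with $\partial S=T_{f\iota}-\sigma T_\iota$. Then
$$T_{n+1}-T_n=\sigma^{n+1}\partial(f^n_*S).$$
Under (D1), $\mathbf M(f^n_*S)\le C\lambda^n$. Under (D2), the cycles $T_n$ and $T_k$ are homologous in $f^nU$ for all $k\ge n$, so (2) applies. In either case $T_n$ converges to a current $T$, and
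$$\mathcal F(T_n-T)\le C\varepsilon_n.$$
Proposition 6, applied along $J$, gives $\psi$ and the estimate, with $\Gamma=\operatorname{supp}T\subset f(\overline U)\subset U$.

The volumes are bounded along $J$. So $T$ has finite mass, and $T_n\to T$ along $J$ on continuous forms too. Therefore
$$T(f^*\omega)=\lim_{n\in J}T_n(f^*\omega)=\sigma\lim_{n\in J}T_{n+1}(\omega)=\sigma T(\omega).$$
Since $f$ is a diffeomorphism onto its image, taking supports gives $f\Gamma=\Gamma$.

**(b)** Let $\iota':N'\to U$ be a bi-Lipschitz embedding, oriented so that $[\iota']=[\iota]$. Push forward a chain bounded by the difference, or use (2). This gives $\mathcal F(\sigma^nT_{f^n\iota'}-T_n)\to0$, so the limit is again $T$.

If $\iota'(N')$ is invariant, then $T_{f^n\iota'}=\pm T_{\iota'}$ for all $n$. Hence $T=\pm T_{\iota'}$ and $\Gamma=\iota'(N')$.

**(c)** Case 1 is Proposition 6(c).

In case 3, horizontality of $\psi$ makes $P\psi$ locally injective, hence a covering of $N$. For large $n$ in the subsequence, it is homotopic to $Pf^n\iota h_n$, which has degree $\pm1$ by (H). So $P\psi$ is a homeomorphism.

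In case 2 we may assume (D1), since (D2) falls under case 1. We have $[\iota]\ne0$, because otherwise $\mathcal F(T_n)\to0$, contrary to Lemma 5. So $f_*$ is multiplication by $\sigma$ on $H_1(U;\mathbb R)$.

The locally injective loop $\psi$ contains a simple closed subloop $\alpha$. Write $[\alpha]=\kappa[\iota]$. The curves $\alpha_n=f^{-n}\alpha$ are Jordan curves in $\Gamma$. Their lengths are therefore at most $\mathcal H^1(\Gamma)<\infty$, and $[\alpha_n]=\sigma^n\kappa[\iota]$.

Parametrize them at constant speed, and take a uniformly convergent subsequence with $n$ of fixed parity. Its late terms are joined to one fixed term by straight-line homotopies in $U$ of bounded area. Hence
$$T_{\alpha_n}-\sigma^n\kappa T_\iota=\partial S_n,\qquad\mathbf M(S_n)\le C.$$
Applying $f^n$ gives $\mathcal F(T_\alpha-\kappa T_n)\le C\lambda^n$. Thus $T_\alpha=\kappa T$, and $\Gamma$ is the Jordan curve $\alpha$. Finally, $\psi:N\to\Gamma$ is a covering, so $\Gamma$ is locally a Lipschitz graph. ∎

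## 5. Proof of Theorem 2

Let $E$ be a close $C^1$ approximation of the field of positive eigenspaces of $Q$. Then all spacelike immersions into $\overline U$ are $L$-horizontal for a single $L$. So (T) holds with $J=\ell\mathbb N$ for every spacelike embedding.

**(a)** Theorem 1, Proposition 6(d) with $F=f^\ell$, and (S1) give a dominated $C^1$-immersed $\Gamma$. Convergence along $\ell\mathbb N$ implies convergence along $\mathbb N$, because $f\Gamma=\Gamma$.

Since $Q$ is positive definite on $E^c$, there is $\epsilon>0$ such that $\psi+a$ is spacelike and lies in $U$ whenever $|a|\le\epsilon$. The straight-line homotopy under (D1), or (2) under (D2), gives
$$\mathcal F(T_{f^n(\psi+a)}-T_{f^n\psi})\le C\varepsilon_n$$
uniformly in $a$. By Lemma 5, for $n\in\ell\mathbb N$ the map $f^n$ sends the $\epsilon$-neighbourhood of $\Gamma$ into its $C\varepsilon_n^{1/(d+1)}$-neighbourhood. This uniform attraction gives asymptotic stability.

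**(b)** Let $a,b$ be independent and uniformly distributed in a small ball about $0$. Let $S$ be as in Section 4. Consider $S+b$ and the following two chains, parametrized by $[0,1]\times N$:
$$G(t,p)=\iota p+(1-t)a+tb,\qquad H(t,p)=(1-t)(f(\iota p)+b)+tf(\iota p+a).$$
The three chains lie in $U$ and have uniformly bounded Lipschitz constants. A signed sum of them has boundary $T_{f(\iota+a)}-\sigma T_{\iota+a}$.

For each fixed parameter value, the corresponding point of each chain is a random vector with density at most $C$. This is clear for $S+b$. For $G$ and $H$, use whichever of $t$ and $1-t$ is at least $1/2$, and condition on the random vector in the other term. For $H$ we also use that $f$ is injective, with Jacobian bounded below.

By Fubini's theorem, the image of each chain under $f^n$ has expected volume at most $Cv_n$. Put $T_n^a=\sigma^nT_{f^n(\iota+a)}$. Then (D3) gives, almost surely,
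$$\sum_n\mathcal F(T^a_{n+1}-T^a_n)<\infty,\qquad\sum_n\mathcal F(T^a_n-T^b_n)<\infty.$$
So $T_n^a$ converges to one and the same current for almost every $a$. The invariance argument of Section 4(a), Proposition 6 and (S1) complete the proof.

**(c)** Let $v\in E^s_x$ be a unit vector at which $Df^n|E^s_x$ attains its norm. The angle between $E^c$ and $E^s$ is bounded below. By domination and the min–max formula,
$$s_{d+1}(Df^n(x))\ge\mathfrak m(Df^n|E^c_x\oplus\mathbb Rv)\ge c\|Df^n|E^s_x\|.$$
So these norms tend to $0$ uniformly, and hence exponentially by submultiplicativity. The last assertion follows from $s_{d+1}(A)^{d+1}\le\|\Lambda^{d+1}A\|$.

**(d)** Let $\iota$ be the inclusion of $\Gamma$, which satisfies (H). On $\Gamma$ put $Q(v)=\beta^2|v^c|^2-|v^s|^2$ with $\beta>0$, and extend $Q$ continuously. Its positive bundle is isomorphic to $T\Gamma$ over $\Gamma$, so it is orientable near $\Gamma$.

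By domination, $Q$ is strictly invariant near $\Gamma$ under a large iterate $f^\ell$, where $\ell$ does not depend on $\beta$. An asymptotically stable compact invariant set has arbitrarily small trapping neighbourhoods $U$ with $\bigcap f^nU=\Gamma$. This proves the assertion about hypersurfaces.

Now let $\Gamma$ be normally attracting, and extend $E^s$ by (S2). Choose $\ell$ large, then $\beta$ small, and then a trapping neighbourhood $W$ small. We can arrange the following on $W$:

- $E^s$ is uniformly transverse to $\mathcal C$;
- $\|Df^\ell|E^s_x\|\le\frac12\min\{1,|Df^\ell v|\}$ for every unit vector $v\in\mathcal C_x$;
- a $C^1$ retraction $P:W\to\Gamma$ has Jacobian at least $1/2$ on every $d$-plane in $\mathcal C$.

Let $n=j\ell$, and let $\Pi\subset\mathcal C_x$ be a $d$-plane. Write $Df^n$ in the splitting $\Pi\oplus E^s$. The first two properties give
$$s_{d+1}(Df^n)\le2^{-j},\qquad\|\Lambda^{d+1}Df^n\|\le C2^{-j}\operatorname{Jac}(Df^n|\Pi).$$

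Take $\epsilon$ small and $|a|<2\epsilon$. The map $p\mapsto Pf^n(p+a)$ is a local diffeomorphism of $\Gamma$ homotopic to $f^n|\Gamma$. It has degree $\pm1$, so it is a diffeomorphism. Hence $\operatorname{vol}f^n(\Gamma+a)\le2\operatorname{vol}\Gamma$, and
$$\int_{|a|<2\epsilon}\int_\Gamma\|\Lambda^{d+1}Df^n(p+a)\|\,dp\,da\le C2^{-j}.$$
The left side equals $\int\|\Lambda^{d+1}Df^n(x)\|\operatorname{vol}(\Gamma\cap B(x,2\epsilon))\,dx$. The weight in this integral is bounded below on the $\epsilon$-neighbourhood of $\Gamma$. So (D3) holds on any trapping neighbourhood contained in that set. ∎

## 6. Proof of Theorem 3

Put $N_t=\Phi_tN$ and $I_t(x)=\int_0^t\rho(\Phi_sx)\,ds$. Let $E$ be the field of positive eigenspaces of $Q$. The derivative of $Q_{\Phi_tx}(D\Phi_tv)$ in $t$ is $(\mathcal LQ)(D\Phi_tv)$. So, by (F), as long as the orbit stays in $K$,
$$t\longmapsto e^{2I_t}Q(D\Phi_tv)\quad\text{is strictly increasing for }v\ne0.\tag{5}$$
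In particular the cones are strictly invariant, and $N_t$ remains spacelike, hence $L$-horizontal for a fixed $L$.

### Proof of (a)

*Normal velocity.* Suppose that $N_s\subset K$ for $0\le s\le t$. Let $z=\Phi_tx$ with $x\in N$. Since $T_zN_t$ is complementary to $E(z)^\perp$, there is $w\in T_xN$ such that
$$u:=X(z)-D\Phi_tw=D\Phi_t(X(x)-w)\in E(z)^\perp.$$
By the scaling of $Q$ and (5), $|u|^2\le-Q(u)\le\nu^2e^{-2\rho_0t}$. So the Euclidean normal component of $X$ along $N_t$ satisfies
$$|X^\perp|\le\nu e^{-\rho_0t}.\tag{6}$$

For fixed $y$, the function $t\mapsto\operatorname{dist}(y,N_t)$ is Lipschitz. Where it is positive and differentiable, its derivative is $\langle z-y,X(z)\rangle/|z-y|$, with $z$ a nearest point. The vector $z-y$ is normal to $N_t$. Where the function is zero and differentiable, its derivative vanishes. Integrating (6) gives
$$d_H(N_s,N_t)\le\frac\nu{\rho_0}\bigl(e^{-\rho_0s}-e^{-\rho_0t}\bigr)\qquad(s\le t).\tag{7}$$
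If $\nu>0$, then $N_t$ cannot reach distance $\nu/\rho_0$ from $N$ in finite time. If $\nu=0$, then $X$ is tangent to $N$ by (6), so $N_t=N$. Under either hypothesis on $K$, therefore, $N_t\subset K$ for all $t\ge0$.

*Volume and convergence.* Let $V(t)=\operatorname{vol}N_t$ and $T_t=T_{\Phi_t|N}$. The chain swept out between times $s$ and $t$ has volume $\int_s^t\int_{N_\tau}|X^\perp|\,d\tau$. So
$$\mathcal F(T_t-T_s)\le\nu\int_s^te^{-\rho_0\tau}V(\tau)\,d\tau.$$
By Lemma 4(b),
$$V(t)\le L^d|T_t(\eta)|\le C+C\int_0^te^{-\rho_0\tau}V(\tau)\,d\tau.$$
Gronwall's inequality shows that $V$ is bounded. Hence $T_t$ converges in $\mathcal F$.

By (7), $N_t$ converges at the stated rate to a compact set $\Gamma$, which is therefore invariant. Proposition 6, applied at integer times with $F=\Phi_1$, gives $\Gamma=\psi(N)$ for a $C^1$ immersion $\psi$ tangent to $E^c$. It is an embedding if $m=d+1$. By (6) and the convergence of tangent planes, $X\in E^c$ on $\Gamma$.

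*Rates.* By (S1), the splitting is flow-invariant, $Q$ is comparable to $|v|^2$ on $E^c$, and $-Q$ is comparable to $|v|^2$ on $E^s$. So (5) gives
$$\mathfrak m(D\Phi_t|E^c)\ge ce^{-I_t}.$$
By compactness, $\mathcal LQ+2(r\rho+\kappa)Q>0$ on $K$ for some $\kappa>0$. This gives
$$\|D\Phi_t|E^s\|\le Ce^{-rI_t-\kappa t}.$$
Thus $\Gamma$ is $r$-normally attracting.

*Regularity and attraction.* The map $(p,v)\mapsto\psi(p)+v$ is a local $C^1$ diffeomorphism on a small disc bundle in $\psi^*E^\perp$. Use it to pull back $X$ and the smooth structure. The zero section becomes an embedded $r$-normally attracting manifold, and (S2) gives the remaining assertions.

### Proof of (b)

On $\Gamma$, put
$$\varphi_t^s=\log\|D\Phi_t|E^s\|,\qquad\varphi_t^c=-\log\mathfrak m(D\Phi_t|T\Gamma).$$
Choose $\tau$ so large that $\varphi_\tau^s<0$ and $\varphi_\tau^s+r\varphi_\tau^c<0$ everywhere. By the Weierstrass theorem, there is a polynomial $\rho$ with
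$$\max\{0,\varphi_\tau^c/\tau\}<\rho<-\varphi_\tau^s/(r\tau)\quad\text{on }\Gamma.$$
Both $\varphi^s$ and $\varphi^c$ are continuous subadditive cocycles. Cut $[0,t]$ at the times $u+j\tau$, and average over $u\in[0,\tau]$. For either cocycle this gives
$$\varphi_t(x)\le\frac1\tau\int_0^t\varphi_\tau(\Phi_ux)\,du+C.$$
So $e^{I_t}D\Phi_t$ expands $T\Gamma$ exponentially, and $e^{rI_t}D\Phi_t$ contracts $E^s$ exponentially.

For $v=v^c+v^s$ and large $\theta$, define
$$Q^c(v)=\int_0^\theta e^{2I_t}|D\Phi_tv^c|^2dt,\qquad Q^s(v)=\int_0^\theta e^{2rI_t}|D\Phi_tv^s|^2dt.$$
These forms are continuous and have continuous derivatives along orbits. With $\mathcal L$ understood through the orbital derivative,
$$(\mathcal LQ^c+2\rho Q^c)(v)=e^{2I_\theta}|D\Phi_\theta v^c|^2-|v^c|^2\ge|v^c|^2,$$
$$(\mathcal LQ^s+2r\rho Q^s)(v)=e^{2rI_\theta}|D\Phi_\theta v^s|^2-|v^s|^2\le-\tfrac12|v^s|^2.$$
Since $\rho>0$ and $r\ge1$, the form $Q_0=Q^c-Q^s$ satisfies both inequalities in (F) on $\Gamma$.

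To smooth $Q_0$, put
$$Q_1=\frac1h\int_0^h\widetilde Q\circ\Phi_t\,dt,$$
where $\widetilde Q$ is a symmetric polynomial matrix uniformly close to $Q_0$ on $\Gamma$. The field $Q_1$ is $C^1$ near $\Gamma$, with orbital derivative $(\widetilde Q\circ\Phi_h-\widetilde Q)/h$. Choose first $h$ small, and then $\widetilde Q$ close enough to $Q_0$. Then $Q_1$ satisfies (F) on $\Gamma$.

Approximate $Q_1$ in $C^1$ by a symmetric polynomial matrix, and rescale it to obtain $Q$. Its positive bundle over $\Gamma$ is isomorphic to $T\Gamma$, hence orientable. So $Q$ is a cone field satisfying (F) on a compact neighbourhood $K$ of $\Gamma$ on which $\rho>0$.

Finally, $\Gamma$ is spacelike and has defect $0$. The defect is continuous in the $C^1$ topology. So every nearby $N$ is spacelike, and $K$ contains its $\nu/\rho_0$-neighbourhood. ∎

## 7. Comparison with [CFM], and examples

**Their existence theorem is a special case.** Take $m=2$ and $d=1$. Let $U$ be the interior of their annulus, let $\iota$ parametrize the first iterate of their polygon, and let $E$ be orthogonal to the rays. The first part of their proof shows that all iterates are star-shaped and tangent to the cones. This gives (H) and (T), and area contraction is (D1). Theorem 1, with $P$ the polar angle, gives their star-shaped invariant curve and shows that it is unique.

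**Hypothesis (H) cannot be omitted.** Consider the solenoid map $(\theta,z)\mapsto(2\theta,\ z/10+e^{i\theta}/2)$ on a solid torus. It satisfies (D1) with $d=1$ and $\lambda=1/5$, and the core circle satisfies (T). Its attractor contains no immersed circle.

**The circle need not attract the whole annulus.** Use coordinates $x\in\mathbb R/4\pi\mathbb Z$ and $y>-2$ on the punctured plane, where the polar angle is $x/2$ and the radius is $\sqrt{y+2}$. Area is then a constant multiple of $dx\,dy$.

Choose a smooth function $w$ equal to $3\tan^2(x/2)$ on $[-\pi/2,\pi/2]$ and at least $3$ on $[\pi/2,5\pi/2]$. Put
$$A=\{|y|\le1\},\qquad B=\{0\le x\le5\pi/2,\ |y-w(x)|\le1\}.$$
The union $A\cup B$ is a topological annulus, consisting of $A$ with a tongue attached. Define $\dot x=-\sin x$ and
$$\dot y=-2y\ \text{ near }A,\qquad\dot y=-2(y-w)-w'\sin x\ \text{ near }B.$$
The two formulas agree on the overlap, because $w'\sin x=2w$ for $|x|\le\pi/2$. Extend this field to a smooth compactly supported field on the plane, and let $f$ be its time-one map.

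The map $f$ sends $A\cup B$ into its interior. The divergence there is $-2-\cos x\le-1$, so $f$ contracts area uniformly. The slope $s$ of a tangent vector obeys
$$\dot s=\partial_x\dot y-(2-\cos x)s.$$
So the cones $|s|\le a$ are strictly invariant for $a>\max|\partial_x\dot y|$. They are transverse to the rays.

Shrink $A\cup B$ to an annulus made of finitely many overlapping coordinate rectangles that still contains $f(A\cup B)$ in its interior. With a fine polygon inscribed in $\{y=0\}$, all hypotheses of [CFM, Theorem 3.6] hold. By Theorem 1(b), the invariant curve is $\{y=0\}$. But the fixed point $(2\pi,w(2\pi))$ lies in the annulus and off this curve.

Attraction of the whole trapping region therefore does not follow from those hypotheses. Theorem 2(a) gives attraction of a neighbourhood when the cones are strictly invariant.
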